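\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}

\def\kk{{\mathbf k}}
\def\PP{{\mathbb P}}
\def\bR{{\mathbf R}}
\def\bL{{\mathbf L}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\dA{{\mathscr A}}
\def\dB{{\mathscr B}}
\def\dC{{\mathscr C}}
\def\dD{{\mathscr D}}
\def\dN{{\mathscr N}}
\def\mS{{\mathsf S}}
\def\Ho{{\mathcal H}^0}
\def\Hom{\operatorname{Hom}}
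\def\dHom{\operatorname{\mathsf{Hom}}}
\def\Gl{\operatorname{Gl}}
\def\pr{\operatorname{pr}}
\def\prf{\operatorname{perf}}
\def\prfdg{\mathscr{P}\!\mathit{erf}\,}
\def\lto{\longrightarrow}

\title[Gluing via projective bundles]{Gluing of geometric noncommutative schemes\\ via projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Orlov's theorem that, over any field, a gluing of geometric noncommutative schemes along a perfect bimodule is geometric. We first realize the two categories on varieties $Y_1$ and $Y_2$ with exceptional structure sheaves. The gluing is then realized on the projectivization of one explicit vector bundle over $Y_1\times Y_2\times\PP^m$. The first category is embedded by a pullback, and the second by a pullback followed by a twist and a shift.
\end{abstract}

\maketitle

\section*{Introduction}

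In derived noncommutative geometry, smooth and proper differential graded (DG) categories play the role of smooth projective varieties. Those that occur as admissible subcategories of the category of perfect complexes on an actual smooth projective scheme are called \emph{geometric noncommutative schemes}. There is a simple operation on DG categories that has no counterpart for varieties: two categories can be glued along a bimodule, and they become the components of a semi-orthogonal decomposition of the result.

D.~Orlov proved that gluing along perfect bimodules preserves the class of geometric noncommutative schemes \cite[Theorems 4.11 and 4.15]{O2}. This theorem is the source of geometric realizations of finite dimensional algebras and DG algebras \cite{O2,O4}, and it is used in Efimov's proof of homotopy finiteness of derived categories of coherent sheaves \cite{Ef}.

The essential case is the gluing of two smooth projective schemes $X_1$ and $X_2$ along a perfect complex $\cE$ on $X_1\times X_2$. The proof in \cite{O2}, which is the only earlier proof known to us, has four steps. By induction on the length of $\cE$, one builds a tower of projective bundles $Z\to X_1\times X_2$ and a line bundle on $Z$ with direct image $\cE$. Then $Z$ is embedded in auxiliary schemes $P_1$ over $X_1$ and $P_2$ over $X_2$, to which the line bundle extends. Next, the pushout $P_1\sqcup_Z P_2$ is shown to be projective and is embedded in $\PP^N$. Finally, $\PP^N$ is blown up along $P_1$ and then along the strict transform of $P_2$, and the gluing bimodule is computed by duality and Tor-independent base change.

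The purpose of this paper is to prove the same theorem without the last three steps, and to replace the first step by a formula. We use the following observation. Suppose that $H^*(X_1,\cO)=H^*(X_2,\cO)=\kk$. Then the pullbacks along \emph{both} projections of $X_1\times X_2$ are fully faithful. If $\cE$ is a vector bundle of rank at least two, and $q_1,q_2$ are the maps from its projectivization to $X_1,X_2$, then the functors
\[
A\longmapsto q_1^*A\qquad\text{and}\qquad B\longmapsto q_2^*B\otimes\cO(1)
\]
are fully faithful as well. Their images are semi-orthogonal because $\cO(-1)$ has zero direct image on $X_1\times X_2$, and they are glued along $\cE$ because $\cO(1)$ has direct image $\cE$.

Both assumptions are easy to remove. To get the condition on cohomology we replace each $X_i$, before looking at the bimodule, by the blowup of a projective space along $X_i$. To turn a complex $\cE$ into a vector bundle we tensor it with the Koszul complex on $\PP^m$ and take the kernel of one differential (Construction~\ref{constr}). This proves the gluing theorem over an arbitrary field, for arbitrary admissible subcategories and any number of components (Theorems~\ref{main} and~\ref{main2}). It also gives an explicit form of the embedding, which contains Orlov's theorem on exceptional collections as a special case (Corollary~\ref{tower}).

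The closest earlier argument is in Orlov's paper itself. The idea of writing the kernel as the direct image of a line bundle whose inverse has no direct image is \cite[Proposition 4.6]{O2}, and the blowup that makes the structure sheaf exceptional is \cite[Remark 5.7]{O2}. They are combined in \cite[\S 5.2]{O2} to attach one exceptional object to a geometric category; see also \cite[Proposition 2.4]{O3}. That is the case of our argument in which the second factor is a point. What we add is that preparing both factors settles the general case, together with the one-step construction of the bundle. Over an affine base, D.~Eisenbud and F.-O.~Schreyer had already shown that every finite free complex is the direct image of a vector bundle on a projective space \cite{ES}. None of these statements is assumed below.

Section~1 contains the usual DG formalism, which is needed in the original proof as well. The geometric argument is in Section~2 and \S\ref{exceptional}. Apart from the cohomology of projective bundles, it uses only the classical blowup formula.

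\section{Preliminaries on DG categories and perfect complexes}

\subsection{Embeddings and gluing}\label{emb}

We work over an arbitrary field $\kk$. All DG categories are small and $\kk$-linear; see \cite{Ke} for the basic notions. We write $\Ho(\dA)$ for the homotopy category of $\dA$, $\dA^{\circ}$ for the opposite category, and $\cD(\dA)$ for the derived category of right DG modules. A module is \emph{perfect} if it lies in the thick subcategory generated by the representable modules. We call it \emph{finite} if its value on each object has finite dimensional total cohomology.

A \emph{quasi-functor} is a morphism in the localization of the category of DG categories at quasi-equivalences. Each quasi-functor $\dA\to\dD$ is represented by a pair of DG functors $\dA\xleftarrow{\sim}\dA'\to\dD$, the first of which is a quasi-equivalence \cite{Ta}. A DG functor or a quasi-functor is an \emph{embedding} if it induces isomorphisms on the cohomology of all morphism complexes. By its \emph{image} we mean the essential image in $\Ho(\dD)$. If $\dD$ is pretriangulated, an embedding $\dA\to\dD$ extends to an embedding of the pretriangulated hull of $\dA$, whose image is the triangulated subcategory generated by the image of $\dA$ \cite{BK2}.

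A \emph{$\dB$-$\dA$-bimodule} $\mS$ is a DG module over $\dB^{\circ}\otimes\dA$. Thus $\mS(B,A)$ is covariant in $B\in\dB$ and contravariant in $A\in\dA$.

\begin{definition}
The \emph{upper triangular category} of $\mS$ is the disjoint union of $\dA$ and $\dB$ with the additional morphism complexes $\dHom(A,B)=\mS(B,A)$ and $\dHom(B,A)=0$. Its pretriangulated hull is the \emph{gluing} $\Gl(\dA,\dB;\mS)$.
\end{definition}

Gluings are recognized by the following standard lemma; compare \cite[\S4]{KL} and \cite[\S3.2]{O2}.

\begin{lemma}\label{recognition}
Let $\dD$ be pretriangulated, and let the DG functors $\Phi\colon\dA\to\dD$ and $\Psi\colon\dB\to\dD$ be embeddings. Suppose that all complexes $\dHom(\Psi B,\Phi A)$ are acyclic, and that the bimodule $(B,A)\mapsto\dHom(\Phi A,\Psi B)$ is isomorphic to $\mS$ in $\cD(\dB^{\circ}\otimes\dA)$. Then $\Phi$ and $\Psi$ extend to an embedding $\Gl(\dA,\dB;\mS)\to\dD$. Its image is the triangulated subcategory generated by the images of $\Phi$ and $\Psi$.
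\end{lemma}

\begin{proof}
A quasi-isomorphism of bimodules gives a quasi-equivalence of upper triangular categories that is the identity on $\dA$ and $\dB$. So we may assume that $\mS(B,A)=\dHom(\Phi A,\Psi B)$. Then $\Phi$ and $\Psi$ define an embedding of the upper triangular category in $\dD$, and we extend it to the pretriangulated hull.
\end{proof}

\subsection{Perfect complexes and bimodules}\label{cech}

Let $X$ be a smooth projective scheme. A \emph{complex of bundles} on $X$ will mean a bounded complex of locally free sheaves of finite rank. The triangulated category $\prf X$ of perfect complexes is obtained from the homotopy category of such complexes by inverting quasi-isomorphisms. It is idempotent complete.

Its DG enhancement $\prfdg X$ is unique up to quasi-equivalence \cite{LO}. We use the \v Cech model, in which the comparisons of bimodules below are given by actual chain maps. Fix a finite affine open cover of $X$. The objects of $\prfdg X$ are the complexes of bundles. The complex $\dHom(A,B)$ is the total \v Cech complex of ${\mathcal H}\mathit{om}(A,B)$, formed with all tuples of indices, and composition is the cup product. Tensoring with a complex of bundles is a DG functor. So is the pullback along a morphism, once the cover of the source is made to refine the preimage of the cover of the target. We always choose covers and refinement maps in this way.

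Let $f\colon V\to X_1\times X_2$ be a morphism of smooth projective schemes. Put $q_i=\pr_i\circ f$, and let $q_i^*$ be the DG functor $f^*\pr_i^*$. A complex of bundles $\cG$ on $V$ defines a bimodule
\[
\mS_{\cG}(B,A)=\dHom_{\prfdg V}(q_1^*A,\;q_2^*B\otimes\cG),\qquad A\in\prfdg X_1,\quad B\in\prfdg X_2,
\]
and a chain map $\cG\to\cG'$ defines a morphism of bimodules $\mS_{\cG}\to\mS_{\cG'}$. Adjunction and the projection formula give isomorphisms
\begin{equation}\label{cohomology}
H^l\,\mS_{\cG}(B,A)\cong\Hom_{X_1\times X_2}(\pr_1^*A,\;\pr_2^*B\otimes\bR f_*\cG\,[l]),
\end{equation}
natural in $\cG$. When $f$ is the identity we get the bimodule $\mS_{\cE}$ of a kernel $\cE$ on $X_1\times X_2$. The next lemma is a form of To\"en's description of bimodules by kernels \cite{To}.

\begin{lemma}\label{kernel}
Let the DG functors $\dA\to\prfdg X_1$ and $\dB\to\prfdg X_2$ be embeddings. Then every perfect $\dB$-$\dA$-bimodule is isomorphic in $\cD(\dB^{\circ}\otimes\dA)$ to the restriction of $\mS_{\cE}$ for some complex of bundles $\cE$ on $X_1\times X_2$.
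\end{lemma}

\begin{proof}
We omit the two embeddings from the notation. Sending $\cE$ to the restriction of $\mS_{\cE}$ defines an exact functor $R\colon\prf(X_1\times X_2)\to\cD(\dB^{\circ}\otimes\dA)$. For $A\in\dA$ and $B\in\dB$ put $P=A\boxtimes B^{\vee}$. There is an isomorphism, natural in $\cE$,
\begin{equation}\label{adj}
\Hom(P,\cE)\cong H^0\,\mS_{\cE}(B,A).
\end{equation}
The identity of $P$ thus gives a morphism from the bimodule represented by $(B,A)$ to $R(P)$. On the cohomology at $(B',A')$ this is the K\"unneth map
\[
\Hom^*(B,B')\otimes\Hom^*(A',A)\lto\Hom^*(\pr_1^*A',\;A\boxtimes(B'\otimes B^{\vee})),
\]
so it is an isomorphism. Hence $\Hom(R(P),R(\cE))\cong H^0\,\mS_{\cE}(B,A)$, and by naturality the map induced by $R$ on $\Hom(P,\cE)$ is \eqref{adj}. It follows that $R$ is fully faithful on the thick subcategory generated by all such $P$. This subcategory is idempotent complete, so its image is thick. The image contains the representable bimodules, and therefore all perfect ones.
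\end{proof}

\subsection{Geometric noncommutative schemes}

A strictly full triangulated subcategory is \emph{admissible} if its inclusion has both adjoints. A DG category is \emph{proper} if its diagonal bimodule is finite, and \emph{smooth} if this bimodule is perfect. Opposites and tensor products of smooth DG categories are smooth.

\begin{definition}[\cite{O2}]
A DG category is a \emph{geometric noncommutative scheme}, or simply \emph{geometric}, if it has an embedding with admissible image in $\prfdg X$ for some smooth projective scheme $X$.
\end{definition}

We quote three general facts.
\begin{enumerate}
\item[(a)] If $X$ is smooth and projective, then $\prfdg X$ is smooth and proper \cite[Lemma 3.27]{TV}.
\item[(b)] The components of a semi-orthogonal decomposition of a smooth pretriangulated DG category are smooth \cite[Theorem 3.24]{LS}.
\item[(c)] A finite module over a smooth DG category is perfect \cite[Lemma 2.8]{TV}.
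\end{enumerate}
Thus a geometric DG category is smooth and proper, and a bimodule over two geometric categories is perfect if and only if it is finite. A geometric category is also pretriangulated with idempotent complete homotopy category, so every perfect module over it is quasi-isomorphic to a representable one. This has the following well-known consequence \cite{BK1}.

\begin{lemma}\label{admissible}
Let $\dA$ and $\dB$ be geometric, let $V$ be smooth and projective, and let the DG functors $\Phi\colon\dA\to\prfdg V$ and $\Psi\colon\dB\to\prfdg V$ be embeddings with images $\cA$ and $\cB$. If $\Hom(\cB,\cA)=0$, then the triangulated subcategory generated by $\cA$ and $\cB$ is admissible.
\end{lemma}

\begin{proof}
For $G\in\prfdg V$ the modules $\dHom(\Phi(-),G)$ and $\dHom(G,\Phi(-))$ are finite, hence quasi-isomorphic to representable ones. So $\cA$ is admissible, and similarly so is $\cB$. Choose exact triangles $B\to G\to G'$ and $A\to G'\to G''$ with $B\in\cB$, $G'\in\cB^{\perp}$, $A\in\cA$ and $G''\in\cA^{\perp}$. Since $A\in\cB^{\perp}$, we also have $G''\in\cB^{\perp}$. The fiber of $G\to G''$ is an extension of $A$ by $B$. This gives the right adjoint, and the left adjoint is obtained dually.
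\end{proof}

\section{The projective bundle associated with a complex}

Let $X$ be a smooth projective scheme and let $\cE$ be a complex of bundles on $X$. Choose integers $r$ and $m\ge1$ such that $\cE^i=0$ unless $r\le i\le r+m$. Denote by $p\colon X\times\PP^m\to X$ the projection.

\begin{construction}\label{constr}
Let $\cK$ be the Koszul complex of the homogeneous coordinates on $\PP^m$. It is exact, with terms
\[
\cK^{-j}=\cO(-j)^{\oplus\binom{m+1}{j}},\qquad 0\le j\le m+1.
\]
The total complex $\cC=\cE\boxtimes\cK$ is an exact complex of bundles on $X\times\PP^m$. It is bounded, so the kernels of its differentials are vector bundles. Put
\[
\cZ=\ker(\cC^{r}\to\cC^{r+1}),\qquad \cF=\cZ\oplus\bigl(\cO_X\boxtimes\cO(-1)\bigr)^{\oplus2},\qquad V=\operatorname{Proj}\operatorname{Sym}\cF .
\]
The second summand of $\cF$ serves only to make the rank at least two. Let $\pi\colon V\to X\times\PP^m$ be the projection, let $\pi^*\cF\to\cL$ be the tautological quotient line bundle, and put $f=p\circ\pi$. The scheme $V$ is smooth and projective.
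\end{construction}

The stupid truncation $\sigma^{\ge r}\cC$ contains both $p^*\cE=\cE\boxtimes\cK^0$ and $\cZ[-r]$ as subcomplexes. Using the projection $\cF\to\cZ$ we obtain chain maps on $V$
\begin{equation}\label{zigzag}
f^*\cE\lto\pi^*\sigma^{\ge r}\cC\longleftarrow\pi^*\cF[-r]\lto\cL[-r].
\end{equation}

\begin{proposition}\label{line}
We have $\bR f_*\cO_V\cong\cO_X$ and $\bR f_*\cL^{-1}=0$. The functor $\bR f_*$ takes each of the three maps in \eqref{zigzag} to an isomorphism. In particular, $\bR f_*\cL[-r]\cong\cE$.
\end{proposition}

\begin{proof}
As $\cF$ has rank at least two, we have
\[
\bR\pi_*\cO_V\cong\cO,\qquad\bR\pi_*\cL^{-1}=0,\qquad\bR\pi_*\cL\cong\cF,
\]
the last isomorphism being induced by $\pi^*\cF\to\cL$. Since $\bR p_*\cO\cong\cO_X$, this proves the first sentence and the claim about the third map.

For the other two maps it is enough, by the projection formula for $\pi$, to show that $\bR p_*$ kills the cones of $p^*\cE\to\sigma^{\ge r}\cC$ and $\cF[-r]\to\sigma^{\ge r}\cC$. Recall that $\bR p_*(\cG\boxtimes\cO(-j))=0$ for every vector bundle $\cG$ on $X$ and $1\le j\le m$. The terms of the quotient $\sigma^{\ge r}\cC/p^*\cE$ are sums of the bundles $\cE^i\boxtimes\cK^{-j}$ with $1\le j\le i-r\le m$, so the first cone is killed. Since $\cC$ is exact, $\cZ[-r]\to\sigma^{\ge r}\cC$ is a quasi-isomorphism. Hence the second cone is quasi-isomorphic to a shift of $(\cO_X\boxtimes\cO(-1))^{\oplus2}$, and it is killed too.
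\end{proof}

\section{Geometric realizations of gluings}

\subsection{Schemes with exceptional structure sheaf}\label{exceptional}

The structure sheaf of a smooth projective scheme $Y$ is \emph{exceptional} if $H^0(Y,\cO_Y)=\kk$ and $H^l(Y,\cO_Y)=0$ for $l>0$. Let $Y_1$ and $Y_2$ be two such schemes, and let $\cE$ be a complex of bundles on $Y_1\times Y_2$. Construction~\ref{constr} gives a morphism $f=(q_1,q_2)\colon V\to Y_1\times Y_2$ and a line bundle $\cL$. Define DG functors $\Phi\colon\prfdg Y_1\to\prfdg V$ and $\Psi\colon\prfdg Y_2\to\prfdg V$ by
\begin{equation}\label{functors}
\Phi(A)=q_1^*A,\qquad\Psi(B)=q_2^*B\otimes\cL[-r].
\end{equation}

\begin{proposition}\label{key}
The functors $\Phi$ and $\Psi$ have the following properties:
\begin{enumerate}
\item[1)] both are embeddings;
\item[2)] the complexes $\dHom(\Psi B,\Phi A)$ are acyclic;
\item[3)] the bimodule $(B,A)\mapsto\dHom(\Phi A,\Psi B)$ is isomorphic to $\mS_{\cE}$ in the derived category of bimodules.
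\end{enumerate}
\end{proposition}

\begin{proof}
1) By Proposition~\ref{line} and the K\"unneth formula,
\[
\bR q_{1*}\cO_V\cong\bR\pr_{1*}\cO_{Y_1\times Y_2}\cong\cO_{Y_1}\otimes_{\kk}\bR\Gamma(Y_2,\cO_{Y_2})\cong\cO_{Y_1}.
\]
By symmetry $\bR q_{2*}\cO_V\cong\cO_{Y_2}$. The projection formula shows that $q_1^*$ and $q_2^*$ are fully faithful on perfect complexes, and tensoring with $\cL[-r]$ is an autoequivalence.

2) For every $l$ we have
\[
\Hom(\Psi B,\Phi A[l])\cong\Hom(\pr_2^*B,\;\pr_1^*A\otimes\bR f_*\cL^{-1}[r+l])=0 .
\]

3) The bimodule in question is $\mS_{\cL[-r]}$. The DG functor $f^*$ and the chain maps \eqref{zigzag} give morphisms of bimodules
\[
\mS_{\cE}\lto\mS_{f^*\cE}\lto\mS_{\pi^*\sigma^{\ge r}\cC}\longleftarrow\mS_{\pi^*\cF[-r]}\lto\mS_{\cL[-r]}.
\]
The first is a quasi-isomorphism because $\bR f_*\cO_V\cong\cO$. The other three are quasi-isomorphisms by \eqref{cohomology} and Proposition~\ref{line}.
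\end{proof}

The assumption on the structure sheaves can always be met, as noted in \cite[Remark 5.7]{O2}.

\begin{lemma}\label{blowup}
Every geometric DG category has an embedding in $\prfdg Y$ for some smooth projective scheme $Y$ with exceptional structure sheaf.
\end{lemma}

\begin{proof}
It suffices to embed $\prfdg X$ for $X$ smooth and projective. Choose a closed immersion $X\subset\PP^N$ with $N\ge\dim X+2$. Let $\beta\colon Y\to\PP^N$ be the blowup along $X$, with exceptional divisor $e\colon D\hookrightarrow Y$ and projection $h\colon D\to X$. The scheme $Y$ is smooth and projective. The center is smooth of codimension at least two, so by the blowup formula (\cite{O1}; see \cite[\S6]{BS} for an arbitrary base) the functors
\[
\bL\beta^*\colon\prf\PP^N\lto\prf Y\qquad\text{and}\qquad\bR e_*h^*\colon\prf X\lto\prf Y
\]
are fully faithful. The first shows that $\cO_Y$ is exceptional. The second lifts to a quasi-functor, as derived inverse and direct images do, and this is the required embedding.
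\end{proof}

\subsection{The gluing theorem}

We can now prove \cite[Theorems 4.11 and 4.15]{O2}.

\begin{theorem}\label{main}
Let $\dA$ and $\dB$ be geometric noncommutative schemes over a field $\kk$, and let $\mS$ be a perfect (equivalently, finite) $\dB$-$\dA$-bimodule. Then there are a smooth projective scheme $V$ and an embedding $\Gl(\dA,\dB;\mS)\to\prfdg V$ with admissible image.

In particular, this holds for the gluing of $\prfdg X_1$ and $\prfdg X_2$ along any perfect complex on $X_1\times X_2$, where $X_1$ and $X_2$ are arbitrary smooth projective schemes.
\end{theorem}

\begin{proof}
By Lemma~\ref{blowup} there are embeddings $\dA\to\prfdg Y_1$ and $\dB\to\prfdg Y_2$ with $\cO_{Y_1}$ and $\cO_{Y_2}$ exceptional. We may assume that they are DG functors. Indeed, replacing $\dA$ and $\dB$ as in \S\ref{emb} and restricting $\mS$ changes the gluing only by a quasi-equivalence.

By Lemma~\ref{kernel}, the bimodule $\mS$ is isomorphic to the restriction of $\mS_{\cE}$ for a complex of bundles $\cE$ on $Y_1\times Y_2$. Let $V$ be the scheme attached to $\cE$ by Construction~\ref{constr}. By Proposition~\ref{key}, the restrictions of the functors \eqref{functors} to $\dA$ and $\dB$ satisfy the hypotheses of Lemma~\ref{recognition}. They therefore extend to an embedding $\Gl(\dA,\dB;\mS)\to\prfdg V$, whose image is admissible by Lemma~\ref{admissible}.

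For the last assertion, note that the bimodule of a perfect complex on $X_1\times X_2$ is finite, whichever enhancement is used to define it, because $X_1\times X_2$ is proper.
\end{proof}

\begin{theorem}\label{main2}
Let $\dC$ be a proper pretriangulated DG category, and let $\dN_1,\dots,\dN_n$ be full DG subcategories that give a semi-orthogonal decomposition
\[
\Ho(\dC)=\langle\Ho(\dN_1),\dots,\Ho(\dN_n)\rangle .
\]
If every $\dN_i$ is geometric, then so is $\dC$. That is, for some smooth projective scheme $V$ there is a quasi-functor $\dC\to\prfdg V$ whose homotopy functor is fully faithful and has both adjoints.
\end{theorem}

\begin{proof}
We use induction on $n$; there is nothing to prove for $n=1$. Let $\dA\subset\dC$ be the full DG subcategory on the objects of $\langle\Ho(\dN_1),\dots,\Ho(\dN_{n-1})\rangle$, which is geometric by induction, and let $\dB=\dN_n$. Lemma~\ref{recognition}, applied to the two inclusions, identifies $\dC$ with the gluing of $\dA$ and $\dB$ along $\mS(B,A)=\dHom_{\dC}(A,B)$. This bimodule is finite since $\dC$ is proper, so Theorem~\ref{main} applies.
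\end{proof}

\begin{remark}
The additional information on $V$ given in \cite[Remark 4.14]{O2} is retained. For $\dA=\prfdg X_1$ and $\dB=\prfdg X_2$ with $X_1,X_2$ irreducible, our $V$ is a projective bundle over $Y_1\times Y_2\times\PP^m$, where $Y_i$ is the blowup of a projective space along $X_i$. By the projective bundle and blowup formulas, $\prf V$ has a semi-orthogonal decomposition into copies of $\prf\kk$, $\prf X_1$, $\prf X_2$ and $\prf(X_1\times X_2)$.
\end{remark}

\section{Application to towers of projective bundles and exceptional collections}

The scheme $V$ of Proposition~\ref{key} again has an exceptional structure sheaf. So no further blowups are needed when the construction is iterated.

\begin{corollary}\label{tower}
In the setting of Theorem~\ref{main2}, fix embeddings $\dN_i\to\prfdg Y_i$, where the $Y_i$ are smooth projective schemes with exceptional structure sheaves. Then $V$ can be taken to be a tower of $2(n-1)$ projective bundles over $Y_1\times\dots\times Y_n$. Moreover, the embedding of $\dC$ is given on $\Ho(\dN_i)$ by
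\[
A\longmapsto q_i^*A\otimes\cL_i[s_i],
\]
where $q_i\colon V\to Y_i$ is the projection, $\cL_i$ is a line bundle and $s_i$ is an integer.
\end{corollary}

\begin{proof}
For $n=1$ take $V=Y_1$; the image is admissible by Lemma~\ref{admissible} with $\dB=0$. Suppose that $V'$ has been constructed for the first $n-1$ components. Its structure sheaf is exceptional, so the proof of Theorem~\ref{main} can be run with the pair $(V',Y_n)$. It produces a projective bundle $V$ over $V'\times Y_n\times\PP^m$, and the form of the embedding follows from \eqref{functors}.
\end{proof}

Suppose finally that $\dC$ is proper and pretriangulated and that $\Ho(\dC)$ has a full exceptional collection $(E_1,\dots,E_n)$. Then we can take $Y_i=\operatorname{Spec}\kk$ for all $i$. The corollary embeds $\dC$ in $\prfdg V$, where $V$ is a tower of projective bundles over a point, and sends each $E_i$ to a shift of a line bundle. This recovers \cite[Theorem 5.8]{O2}.

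\end{document}
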